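\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fh}{\widehat f_n}
\newcommand{\ft}{\widetilde f_n}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Exact Rates For The Maximum Likelihood Estimator Of A Block Decreasing Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact order of the maximal Hellinger and $L^1$ risks of the maximum likelihood estimator (MLE) of a block decreasing density in every dimension $d\ge2$. Both are $n^{-1/(2d)}$ for $d\ge 3$, and $n^{-1/4}(\log n)^{3/8}$ for $d=2$. Consequently the MLE is minimax rate optimal in Hellinger distance when $d\ge3$, but it misses the minimax $L^1$ rate $n^{-1/(d+2)}$ for every $d\ge2$. The failure is due to bias, and it is not confined to irregular densities. For $d\ge3$, at a smooth density that decreases strictly in $s<d$ variables and does not depend on the others, the $L^1$ risk has exact order $n^{-1/(d+s)}$. In particular, for $d\ge4$ the MLE is slower than the minimax rate at a fixed affine density.
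\end{abstract}

\section{Introduction}

Monotonicity is one of the few assumptions under which a density can be estimated by maximum likelihood without a tuning parameter. A density on $\RR_+^d=(0,\infty)^d$ is called block decreasing if it is non-increasing in each variable. Given independent observations $X_1,\dots,X_n$ from such a density $f$, let $\fh$ be the MLE over all block decreasing densities; see Polonik \cite{polonik}. For $B\ge2$, let $\cF_B$ consist of those that are supported in $(0,1]^d$ and bounded by $B$, and let $\ft$ be an MLE over $\cF_B$. We write
$$
S=\log(1+B),\qquad m=n/S^d,\qquad h^2(f,g)=\int(\sqrt f-\sqrt g)^2 .
$$

Biau and Devroye \cite{bd} proved that the minimax $L^1$ risk over $\cF_B$ has order $m^{-1/(d+2)}$. When $d=1$, the MLE is the Grenander estimator, and it attains this order (Birg\'e \cite{birge89}). Gao and Wellner \cite{gw} raised the question of its rate in Hellinger and $L^1$ distance when $d\ge2$. Combining their entropy estimate with the method of Birg\'e and Massart \cite{bm}, they bounded $h(\ft,f)$ by $O_p(n^{-1/(4(d-1))})$ for $d\ge3$, and by $O_p(n^{-1/4}\log n)$ for $d=2$. They mentioned $n^{-1/(2d)}$ as a natural guess, but their bound suggested that the MLE is slower. No lower bound for the MLE beyond the minimax bound seems to be known, and so it has remained open whether it is optimal in either distance.

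This paper settles the rate in both distances. For $N\ge0$ put
$$
\rho(N)=\left\{\begin{array}{ll}(1+N)^{-1/d}& d\ge3\\ (1+N)^{-1/2}\log^{3/4}(e+N)& d=2.\end{array}\right.
$$

\begin{theorem}\label{main}
Let $d\ge2$. There are positive constants $c_1$, $c_2$, $m_0$, depending only on $d$, such that for all $B\ge2$ and $m\ge m_0$,
$$
c_1\rho(m)^{1/2}\le\sup_{f\in\cF_B}E\|\fh-f\|_1\le 2\sup_{f\in\cF_B}\big(Eh^2(\fh,f)\big)^{1/2}\le c_2\rho(m)^{1/2}.
$$
The same holds for $\ft$. If $d\ge3$, every estimator $f_n^*$ satisfies $\sup_{f\in\cF_B}Eh^2(f_n^*,f)\ge c_1\rho(m)$.
\end{theorem}

Thus optimality depends on the loss. For $d\ge3$ the MLE is minimax in Hellinger distance, with no logarithmic loss and with the correct dependence on $B$. In $L^1$ it is suboptimal by the factor $m^{(d-2)/(2d(d+2))}$ for $d\ge3$, and by $(\log m)^{3/8}$ for $d=2$.

The upper bound is a special case of a bound that requires neither boundedness nor compact support. Write $\pi(x)=x_1x_2\cdots x_d$.

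\begin{theorem}\label{every}
For $d\ge2$ and every block decreasing density $f$ on $\RR^d_+$,
$$
Eh^2(\fh,f)\le c_2\int f(x)\,\rho\big(nf(x)\pi(x)\big)\,dx,
$$
where $c_2$ depends only on $d$.
\end{theorem}

The densities behind the lower bound in Theorem \ref{main} are step functions that change with $n$. The next result shows that the defect also appears at very simple fixed densities.

\begin{theorem}\label{smooth}
Let $d\ge3$ and $1\le s<d$. Let $f(x)=g(x_1,\dots,x_s)$ be a density on $(0,1]^d$, where $g$ is positive and continuously differentiable on $[0,1]^s$, with all partial derivatives negative. There are positive constants $c_1,c_2$, depending on $d$ and $g$, such that for large $n$,
$$
c_1n^{-1/(d+s)}\le E\|\fh-f\|_1\le c_2n^{-1/(d+s)}.
$$
\end{theorem}

An estimator that uses only the $s$ relevant variables attains $n^{-1/(s+2)}$, so the MLE does not adapt to them. For $s\ge3$ it is even slower than the minimax rate of the whole class. For example, at the affine density proportional to $d-x_1-\cdots-x_{d-1}$ its rate is $n^{-1/(2d-1)}$.

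All three theorems reflect one fact. On a box containing $N$ observations, a histogram has relative error $N^{-1/2}$, while the MLE has relative error $\rho(N)$. Lemma \ref{flat} and Proposition \ref{pointwise} make this precise from below and from above.

\begin{remark}
We do not determine the minimax Hellinger risk for $d=2$. Nor do we obtain a limit distribution, or the exact rate at a smooth density that decreases strictly in all $d$ variables.
\end{remark}

The closest earlier results concern isotonic regression. There, least squares is known to be optimal in squared error up to logarithmic factors; see Chatterjee, Guntuboyina and Sen \cite{cgs} for $d=2$, and Han, Wang, Chatterjee and Samworth \cite{hwcs} for $d\ge3$. Han \cite{han} and Kur, Dagan and Rakhlin \cite{kdr} explained such results by a reduction to empirical processes indexed by sets. We use their idea for the upper bound, and the exponent there is the one their work leads one to expect. The main new points are the lower bounds, which show that this optimality does not carry over to $L^1$. Optimal $L^1$ rates in regression have been obtained by replacing least squares with block estimators (Fokianos, Leucht and Neumann \cite{fln}; Deng and Zhang \cite{dz}). A truth with many flat pieces was used by Kur, Gao, Guntuboyina and Sen \cite{kggs} to prove that convex least squares is suboptimal in squared error. Our example is in the same spirit, but the proof works one level set at a time. The logarithm for $d=2$ comes from the up-right matching theorem \cite{shor,ls,rt}.

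Section 2 describes the level sets of the MLE and estimates the discrepancy of a Poisson process over lower sets. The lower bounds are proved in Section 3. The upper bounds follow in Section 4, where we also identify the excess $L^1$ risk as bias and treat the $L^p$ norms. Section 5 contains pointwise bounds, and Section 6 the proof of Theorem \ref{smooth}.

\section{Level sets and discrepancy}

We write $|A|$ for Lebesgue measure, $(a,b]=\prod_i(a_i,b_i]$ for a box, and $\one=(1,\dots,1)$. For a multi-index, $|j|=\sum_ij_i$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$ unless stated otherwise. A set $L$ is a lower set of a box or orthant if it contains, with each point, all smaller points of that box or orthant. Upper sets are the complements. Suprema over lower sets can be restricted to finite unions of rational boxes, so they are measurable.

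The cells $R_{j+u\one}$, $u\in\mathbb Z$, of a product grid form a \emph{diagonal}. We often use the fact that a lower set which meets $R_{j+\one}$ contains $R_j$.

Put $\phi(N)=N\rho(N)$, and for $0<\eta\le1/2$ define $\nu(\eta)$ by $\rho(\nu(\eta))=\eta$. The function $\rho$ is decreasing, and $\nu(\eta)\ge\frac34\eta^{-2}$. For $a\ge1$ one checks directly that
\begin{gather}
a^{1/2}\phi(N)\le\phi(aN)\le a\phi(N),\qquad \rho(aN)\lesssim a^{-1/(2d)}\rho(N)\quad(N\ge1),\label{phi}\\
a^{-2d}\nu(\eta)\lesssim\nu(a\eta)\le a^{-2}\nu(\eta)\quad(a\eta\le1/2).\label{nu}
\end{gather}

\subsection{Construction of the MLE}

Let $\mu$ be a measure with finitely many atoms, and no other mass, on the orthant $O_a=a+\RR_+^d$. For $t>0$ consider the maximum of $\mu(L)-t|L|$ over lower sets of $O_a$. It is attained at a \emph{staircase}, that is, a union of boxes $(a,x]$ where each $x$ is an atom. The functional is additive, so the union of two maximizers is a maximizer. Let $L_t(\mu,a)$ be the largest maximizing staircase. For $a=0$ write $L_t(\mu)$, and put $g_\mu(x)=\sup\{t:x\in L_t(\mu)\}$, with $\sup\emptyset=0$.

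The next lemma is essentially Polonik's description of the MLE \cite{polonik}. Here $\PP_n$ is the empirical measure.

\begin{lemma}\label{level}
(a) If $a\le a'$ and $\mu\le\mu'$ on $O_{a'}$, then $L_t(\mu,a)\cap O_{a'}\subset L_t(\mu',a')$.

(b) $\{g_\mu\ge t\}=L_t(\mu)$ and $\int g_\mu=\mu(\RR_+^d)$.

(c) $\fh=g_{\PP_n}$. If $f\in\cF_B$ and $\int\min(\fh/\kappa,B)=1$ for some $\kappa>0$, then $\ft=\min(\fh/\kappa,B)$ almost everywhere.
\end{lemma}

\begin{proof}
(a) Let $V=L_t(\mu,a)$, $W=V\cap O_{a'}$ and $V'=L_t(\mu',a')$. Removing $W\setminus V'$ from $V$ leaves a lower set, so $\mu(W\setminus V')\ge t|W\setminus V'|$. Hence the staircase $V'\cup W$ is a maximizer for $\mu'$, and $W\subset V'$.

(b) Since $L_t(\mu)=L_1(\mu/t)$, these sets decrease in $t$. They are left continuous because there are only finitely many staircases. The maximal value is convex in $t$, falls from $\mu(\RR_+^d)$ to $0$, and has derivative $-|L_t(\mu)|$ almost everywhere. Integrating gives the second claim.

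(c) For block decreasing $g$,
$$
\PP_n\log g-\kappa\int g=\int_0^\infty\big[\PP_n(g\ge t)-\kappa t\,|\{g\ge t\}|-1_{\{t\le1\}}\big]\frac{dt}t .
$$
The choice $g=g_{\PP_n}/\kappa$ maximizes the integrand for every $t$. Under the constraint $g\le B$, so does $\min(g_{\PP_n}/\kappa,B)$. By strict concavity the values of an MLE at the observations are unique. Our candidates are the smallest block decreasing functions with these values, and they already have integral one. This gives uniqueness.
\end{proof}

By (a) and (b), $\mu\le\mu'$ implies $\|g_{\mu'}-g_\mu\|_1=(\mu'-\mu)(\RR^d_+)$. Let $\Pi=\sum_{i\le n'}\delta_{X_i}$, where $n'$ is an independent Poisson variable with mean $n$. Then $\Pi$ is a Poisson process with intensity $nf$, and
\begin{equation}\label{couple}
E\|\fh-g_\Pi/n\|_1=E|n'-n|/n\le n^{-1/2}.
\end{equation}

\subsection{Discrepancy of lower sets}

For a Poisson process $\Pi$ with intensity $\lambda$, write $Z=\Pi-\lambda\,dx$ and $D(A)=\sup_L|Z(L\cap A)|$, where $L$ ranges over lower sets.

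Suppose that a functional $F$ depends only on the points in a set of intensity mass at most $N$, and changes by at most $1$ when a point is added. The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{lp}, applied to $F$ and to $(F-EF)^2$, gives
\begin{equation}\label{moments}
{\rm Var}\,F\le N,\qquad E(F-EF)^4\le 9N^2+2N.
\end{equation}

The following estimate is known in various forms; see Dudley \cite{dudley} and \cite{han,kdr}.

\begin{lemma}\label{disc}
Let $Q$ be a box and $N=\tau|Q|$.

(a) If $A\subset Q$ is a Borel set and $\lambda\le\tau$ on $A$, then $ED(A)\lesssim\phi(N)$.

(b) If $\lambda\ge\tau$ on $Q$ and $N\ge C$, then $E\sup_LZ(L\cap Q)\gtrsim\phi(N)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, adding an independent centered process increases both expectations. After scaling, we may therefore take $A=Q=(0,1]^d$ and $\lambda=N$. Since $ED(Q)\le2N$, we may also assume that $N$ is large.

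Let $d=2$. For two independent uniform samples of size $k$, let $U_k$ be the largest excess of the first over the second in a lower set. By Hall's theorem, $U_k$ is the number of points of one sample left out of a maximum up-right matching. Rhee and Talagrand \cite{rt} proved that, with probability close to one, this number has order $k^{1/2}(\log k)^{3/4}$; see also \cite{shor,ls}. As ${\rm Var}\,U_k\lesssim k$, the mean has the same order. Thus $E\sup_L(Z-Z')(L)\asymp\phi(N)$ for an independent copy $Z'$. Reflection in the center of $Q$ gives $E\sup_LZ(L)=E\sup_L(-Z(L))$. This common value lies between one half of $E\sup_L(Z-Z')(L)$ and the whole of it, which proves (a) and (b).

Let $d\ge3$. Denote by $L_j$ the union of the dyadic cubes of side $2^{-j}$ contained in $L$, and by $M_j$ the union of the other such cubes that meet $L$. Each diagonal contributes at most one cube to $M_j$, so $|M_j|\le d2^{-j}$. Slicing into planes shows that $\{1,\dots,k\}^d$ has at most $4^{k^{d-1}}$ lower sets. Hence $(L_{j-1},L_j,M_j)$ takes at most $\exp(C2^{j(d-1)})$ values. We have $L_j\setminus L_{j-1}\subset M_{j-1}$ and $|Z(L\setminus L_J)|\le|Z(M_J)|+N|M_J|$. With $2^J\asymp N^{1/d}$, Bernstein's inequality gives
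$$
ED(Q)\lesssim\sum_{j\le J}\Big(\sqrt{N2^{j(d-2)}}+2^{j(d-1)}\Big)+N2^{-J}\lesssim N^{1-1/d}.
$$
For (b), divide $Q$ into $k^d$ equal cubes $R_j$, where $k=\lfloor N^{1/d}\rfloor$, and let $r=\lfloor d(k+1)/2\rfloor$. Take the cubes with $|j|<r$, and those with $|j|=r$ and $Z(R_j)>0$. They form a lower set $L$ with $EZ(L)\gtrsim k^{d-1}$.
\end{proof}

\subsection{Discrepancy with a penalty}

\begin{lemma}\label{pen}
Let $\lambda\le\tau$ on a box $Q$, let $M=\tau|Q|$, and let $0<\eta\le1/2$. Then
$$
E\sup_W\big(|Z(W)|-\eta\tau|W|\big)\lesssim\eta\,\nu(\eta)\log^{d-1}\Big(2+\frac M{\nu(\eta)}\Big),
$$
where $W$ ranges over the lower and the upper sets of $Q$.
\end{lemma}

\begin{proof}
By reflection and scaling, it suffices to consider lower sets of $(0,1]^d$, with $\tau=M$. Write $\nu=\nu(\eta)$. For $j\in\{0,1,\dots\}^d$ put
$$
R_j=\prod_i(2^{-j_i-1},2^{-j_i}],\qquad N_j=M|R_j|,\qquad F_j=\sum_{u\ge0}D(R_{j+u\one}).
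$$
By Lemma \ref{disc} and (\ref{phi}), $EF_j\lesssim\phi(N_j)$. Also, (\ref{moments}) applies to $F_j$ with $N=2N_j$.

Fix a diagonal. If $R_j$ is its highest cell that meets $W$, then $W\supset R_{j+\one}$. The contribution of the diagonal to the supremum is therefore at most $\sum_j(F_j-2^{-d}\eta N_j)_+$, summed over its cells.

By (\ref{phi}), there is a constant $K$ such that $EF_j\le2^{-d-1}\eta N_j$ whenever $N_j>K\nu$. Such a term has expectation at most $CN_j^2/(\eta N_j)^3$, by the fourth moment bound. These terms add up to at most $C/(\eta^3\nu)\lesssim\eta\nu=\phi(\nu)$. The other terms are bounded by $EF_j$. So a diagonal with top cell $R_j$ contributes at most $C\phi(\min\{N_j,\nu\})$ in expectation.

A top cell has $\min_ij_i=0$, and at most $C(1+r)^{d-2}$ of them have $|j|=r$. Finally, by (\ref{phi}),
$$
\sum_{r\ge0}(1+r)^{d-2}\phi(\min\{2^{-r}M,\nu\})\lesssim\phi(\nu)\log^{d-1}(2+M/\nu).\qedhere
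$$
\end{proof}

\section{Lower bound}

The goal of this section is the following.

\begin{proposition}\label{lower}
Let $B\ge2$ and $m\ge m_0$. There is $f\in\cF_B$ with $f\le3B/4$ and $E\|\fh-f\|_1\gtrsim\rho(m)^{1/2}$. If $d\ge3$, every estimator satisfies $\sup_{f\in\cF_B}Eh^2(f_n^*,f)\gtrsim m^{-1/d}$.
\end{proposition}

\subsection{The error on a flat box}

For a box $Q=(a,b]\subset\RR_+^d$ and $u\ge0$, let
$$
Q^{u}=\{x\in(0,b]:\ b_i-x_i<2^u(b_i-a_i)\mbox{ for all }i\}.
$$
Thus $Q^0=Q$, and the \emph{shells} $Q^u\setminus Q^{u-1}$, $u\ge1$, partition $(0,b]\setminus Q$.

\begin{lemma}\label{flat}
There are constants $K,N_0$ with the following property. Suppose that $\lambda=\tau$ on $Q$ and $N=\tau|Q|\ge N_0$. Put $\eta_u=2^uK\rho(N)$. Suppose that for each nonempty shell, $\eta_u\le1/2$ and $\lambda\ge(1+\eta_u)\tau$ on $Q^u\setminus Q^{u-1}$. Then
$$
E\int_Q(g_\Pi-\tau)_+\gtrsim\phi(N).
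$$
\end{lemma}

\begin{proof}
Removing points decreases $g_\Pi$. So we may assume that $\lambda=(1+\eta_u)\tau$ on the $u$th shell and $\lambda=0$ outside $(0,b]$. We take $K\ge4$, and $N_0$ so large that $\eta_0\le1/2$.

Each nonempty shell is a disjoint union of at most $d$ boxes. For $u\ge1$, let $Y_u$ be the sum over these boxes of $\sup_W(|Z(W)|-\frac12\eta_u\tau|W|)$, with $W$ as in Lemma \ref{pen}. Define $Y_0$ in the same way from $Q$.

Apply Lemma \ref{pen} with $2\tau$ and $\eta_u/4=z\rho(N)$, where $z=2^uK/4$. Here $M\le2^{ud+1}N\le 2z^dN$. By (\ref{nu}), $z^{-2d}N\lesssim\nu(z\rho(N))\le z^{-2}N$. Hence $EY_u\lesssim z^{-1}\log^{d-1}(2+z)\,\phi(N)$, and
\begin{equation}\label{Y}
\sum_{u\ge0}EY_u\lesssim K^{-1/2}\phi(N).
\end{equation}

Let $G$ be a lower set of $Q$ that maximizes $Z(G)$. By Lemma \ref{disc}, $EZ(G)\ge3c_0\phi(N)$ for a constant $c_0\in(0,1)$. Fix $K$ so large that the sum in (\ref{Y}) is at most $c_0\phi(N)$.

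Let $t=(1+\delta)\tau$ with $0<\delta\le c_0\rho(N)$, and let $V=L_t(\Pi)$. Compare $V$ with the lower set $V\cup G\cup((0,b]\setminus Q)$. Writing $W_u=(Q^u\setminus Q^{u-1})\setminus V$, we obtain
$$
0\ge Z(G\setminus V)-\delta\tau|G\setminus V|+\sum_{u\ge1}\big(Z(W_u)+(\eta_u-\delta)\tau|W_u|\big).
$$
The set $W_u$ is an upper set in each box of its shell, and $\delta\le\eta_u/2$. So the $u$th summand is at least $-Y_u$. Since $G\cap V$ is a lower set of $Q$,
$$
Z(G\setminus V)=Z(G)-Z(G\cap V)\ge Z(G)-Y_0-\tfrac12\eta_0\tau|V\cap Q|.
$$
Consequently
$$
\tfrac12\eta_0\tau|V\cap Q|\ge Z(G)-\delta N-\sum_{u\ge0}Y_u .
$$
The right side has expectation at least $c_0\phi(N)$. Thus $E|L_t(\Pi)\cap Q|\ge(2c_0/K)|Q|$ for all $t$ in an interval of length $c_0\rho(N)\tau$ above $\tau$. Integrating over $t$ proves the lemma.
\end{proof}

\subsection{Bound for the MLE}\label{stair}

Let $\Lambda=d^{-1}\log(3B/4)$. Then $\Lambda\asymp S$ and $\Lambda\ge2/(5d)$. For an integer $k\ge\Lambda$ put
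$$
\theta=\Lambda/k,\qquad q=e^\theta,\qquad \sigma=1-1/q.
$$
Partition $(0,1]$ into $I_0=(0,q^{-k}]$ and $I_r=(q^{r-1-k},q^{r-k}]$, $1\le r\le k$. On the cell $Q_j=\prod_iI_{j_i}$ define
$$
f_k=e^{d\Lambda}(1+k\sigma)^{-d}q^{-|j|}.
$$
This is a block decreasing density bounded by $e^{d\Lambda}=3B/4$. Call $Q_j$ regular if all $j_i\ge1$. All regular cells have the same probability, $p=\sigma^d(1+k\sigma)^{-d}\asymp k^{-d}$.

Let $Q=Q_j=(a,b]$, with all $j_i\ge k/2$. Then $b_i-a_i=\sigma b_i$. We claim that on each nonempty shell,
\begin{equation}\label{growth}
f_k(x)\ge f_k(b)\Big(1+\frac{2^u\sigma}{10d}\Big),\qquad x\in Q^u\setminus Q^{u-1}.
\end{equation}
Indeed, some coordinate satisfies $x_i\le b_i(1-2^{u-1}\sigma)$; in particular $2^u\sigma<2$. Let $x_i\in I_{j_i-r}$. Then $r\ge1$ and $f_k(x)\ge q^rf_k(b)$. If $r=j_i$, then $q^r\ge1+\Lambda/2\ge 1+1/(5d)$. Otherwise $q^{-(r+1)}<1-2^{u-1}\sigma$, so that $2r\theta\ge2^{u-1}\sigma$ and $q^r\ge1+2^{u-2}\sigma$. This proves (\ref{growth}).

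Now take $k=\lfloor\Lambda/(A\rho(m)^{1/2})\rfloor$ with a large constant $A$, and let $N=np\asymp m\theta^d$. For $m$ sufficiently large in terms of $A$,
$$
\sigma\asymp\theta\asymp A\rho(m)^{1/2},\qquad \rho(N)\asymp\rho(m)/\theta\asymp A^{-1}\rho(m)^{1/2},
$$
with constants independent of $A$. (For $d=2$ we use $\log N\asymp\log m$.) Fix $A$ so large that $K\rho(N)\le\sigma/(10d)$.

By (\ref{growth}), Lemma \ref{flat} applies with $\lambda=nf_k$ to at least $(k/2)^d$ cells. Together with (\ref{couple}), this gives
$$
E\|\fh-f_k\|_1\ge c\,k^d\phi(N)/n-n^{-1/2}\ge c\rho(N)-m^{-1/2}\gtrsim\rho(m)^{1/2}.
$$
The first part of Proposition \ref{lower} is proved.

\begin{remark}
For $d\ge3$, one density exhibits the exponent $1/(2d)$ for all large $n$. Divide $J_r=(\frac1{r+1},\frac1r]$ into $2^r$ equal intervals, of length $\ell_r$. Let $\psi(y)$ be the right endpoint of the interval containing $y$, and let $f\in\cF_2$ be proportional to $2d-\sum_i\psi(x_i)$. For a product $Q=(a,b]$ of intervals from $J_r$, we have $f\ge f(b)(1+2^u\ell_r/(8d))$ on the $u$th shell. Choose $r$ with $\ell_r\asymp An^{-1/(2d)}$. Lemma \ref{flat} then gives $E\|\fh-f\|_1\gtrsim n^{-1/(2d)}(\log n)^{-2d}$.
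\end{remark}

\subsection{Bound for arbitrary estimators}\label{assouad}

Let $d\ge3$. Use the same grid with $k=\lceil n^{1/d}\rceil$, so that $\theta\asymp m^{-1/d}$ and $np\asymp1$. Put $R=\lfloor\min\{k,1/(10\theta)\}\rfloor$. Then $c\le R\theta\le1/10$.

Consider the regular cells for which $|j|$ is a multiple of $R$ in $[k,2k]$. Their number has order $k^d/R$. Group them into $T\asymp k^d/R$ pairs, omitting one if necessary. In the definition of $f_k$, replace $|j|$ by $R\lceil|j|/R\rceil$. Then choose one cell from each pair and multiply the value there by $q^{-R}$.

Each of the $2^T$ resulting functions is block decreasing and lies between $e^{-1/10}f_k$ and $f_k$. They all have the same integral, and after normalization they belong to $\cF_B$. Changing the choice in one pair alters the density only on that pair, by a squared Hellinger distance of order $p\asymp1/n$. Assouad's lemma \cite[Section 2.7]{tsy} now bounds the maximal risk from below by $cTp\asymp1/R\asymp m^{-1/d}$. This completes the proof of Proposition \ref{lower}.

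\section{Upper bound}

Put $\Delta(g,f)=\int(g-f)^2/(g+f)$. Since $h^2\le\Delta$, Theorem \ref{every} is contained in the next result.

\begin{proposition}\label{upper}
For every block decreasing density $f$,
$$
E\Delta(\fh,f)\lesssim\int f\,\rho(nf\pi).
$$
If $f\in\cF_B$, the same bound holds for $\ft$, and its right side is at most $C\rho(m)$.
\end{proposition}

\subsection{Proof of Proposition \ref{upper}}

Let $g$ be either estimator, let $P$ be the law of $X_1$, and put $\psi=g/(g+f)$ on $\{f>0\}$. We begin with van de Geer's inequality for convex models \cite{vdg}. The likelihood of $g$ is at least that of $(g+f)/2$, so $0\le\PP_n\log2\psi\le\PP_n(2\psi)-1$. Also $P(2\psi)=1-\Delta(g,f)/2$. With the Poisson process of (\ref{couple}), we get
\begin{equation}\label{basic}
n\Delta(g,f)\le4n(\PP_n-P)\psi\le4\int\psi\,dZ+4|n'-n|.
\end{equation}

The function $\psi$ is not monotone, but locally it is a signed mixture of indicators of lower sets. For a box $Q=(a,2a]$ with all $a_i\in2^{\mathbb Z}$, and for $\tau\in2^{\mathbb Z}$, let $A_{Q,\tau}=Q\cap\{\tau<f\le2\tau\}$. These sets partition $\{f>0\}$. On $A_{Q,\tau}$,
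\begin{align*}
\psi&=\int_0^\infty1_{\{g>t\}}\frac f{(t+f)^2}\,dt\\
&=\int_0^\infty1_{\{g>t\}}\frac\tau{(t+\tau)^2}\,dt+\int_0^\infty\!\!\int_\tau^{2\tau}1_{\{g>t,\,f>r\}}\frac{t-r}{(t+r)^3}\,dr\,dt.
\end{align*}
The sets $\{g>t\}$ and $\{g>t,f>r\}$ are lower sets, and the weights have total variation at most $2$. Hence $\int\psi\,dZ\le2\sum_{Q,\tau}D(A_{Q,\tau})$.

The set $A_{Q,\tau}$ is empty unless $\tau<f(a)$. By Lemma \ref{disc} and (\ref{phi}),
$$
\sum_\tau ED(A_{Q,\tau})\lesssim\sum_{\tau<f(a)}\phi(2n\tau|Q|)\lesssim\phi\big(nf(a)\pi(a)\big)\lesssim\int_{(a/2,a]}\phi\big(nf(x)\pi(x)\big)\frac{dx}{\pi(x)}.
$$
Summing over $Q$ gives $E\int\psi\,dZ\lesssim n\int f\rho(nf\pi)$. By monotonicity $f\pi\le1$, so the last integral is at least $\rho(n)\gtrsim n^{-1/2}$. The term $|n'-n|$ in (\ref{basic}) is therefore absorbed, and the first assertion follows.

Now let $f\in\cF_B$. Where $f\pi\ge S^{-d}$, we have $f\rho(nf\pi)\le f\rho(m)$. Elsewhere, by (\ref{phi}),
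$$
f\rho(nf\pi)=\frac{\phi(nf\pi)}{n\pi}\le\frac{\rho(m)}{S^d\,\pi}\min\big\{1,(BS^d\pi)^{1/2}\big\}.
$$
Substituting $x_i=e^{-y_i}$ shows that
$$
\int_{(0,1]^d}\min\big\{1,(BS^d\pi)^{1/2}\big\}\frac{dx}{\pi}\lesssim\big(1+\log(BS^d)\big)^d\lesssim S^d.
$$
This proves the proposition.

\subsection{Proof of Theorem \ref{main}}

We have $\|g-f\|_1\le2h(g,f)$. By Propositions \ref{lower} and \ref{upper}, it remains only to transfer the $L^1$ lower bound to $\ft$.

Let $f\le3B/4$ be the density in Proposition \ref{lower}, and let $\gamma$ be the integral of $\fh$ over $\{\fh>7B/8\}$. On this set $(\fh-f)^2/(\fh+f)\ge\fh/98$, so $E\gamma\lesssim\rho(m)$.

If $\gamma\le1/8$, then $\int\min(\fh/\kappa,B)$ is at least $1$ at $\kappa=1-\gamma$, and at most $1$ at $\kappa=1$. By Lemma \ref{level}(c), $\ft=\min(\fh/\kappa,B)$ for some $\kappa$ between these values. Hence $\|\ft-\fh\|_1\le2(1/\kappa-1)\le3\gamma$. If $\gamma>1/8$, then $\|\ft-\fh\|_1\le2\le16\gamma$.

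Thus $E\|\ft-\fh\|_1\lesssim\rho(m)$, which is negligible compared with $\rho(m)^{1/2}$. Theorem \ref{main} follows.

\subsection{Bias}

Kur, Putterman and Rakhlin \cite{kpr} showed that the variance of least squares over a convex class is bounded by the minimax rate. Here there is an $L^1$ counterpart, which follows from Lemma \ref{level} and the grid of Birg\'e \cite{birge87}.

\begin{proposition}\label{bias}
For $B\ge2$ and $m\ge m_0$,
$$
\sup_{f\in\cF_B}E\|\fh-E\fh\|_1\lesssim m^{-1/(d+2)},\qquad\sup_{f\in\cF_B}\|E\fh-f\|_1\asymp\rho(m)^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $k=\lceil Sm^{1/(d+2)}\rceil$ and $q=e^{S/k}$. Partition each axis at the points $(q^r-1)/B$, $0\le r\le k$, and let $H$ denote averaging over the resulting cells.

Let $g=\min(\fh,2B)$, and let $\overline g$ be its supremum on each cell. We have $|Q_j|=q^d|Q_{j-\one}|$, and $\overline g$ on $Q_j$ is at most $g$ on $Q_{j-\one}$. The cells with no such predecessor have total volume at most $d(q-1)/B$. Hence $\int\overline g\le q^d\int g+2d(q-1)$, and
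$$
\|g-Hg\|_1\le2\int(\overline g-g)\lesssim q-1\lesssim m^{-1/(d+2)}.
$$
Moreover $\|\fh-g\|_1\le3\Delta(\fh,f)$. By Proposition \ref{upper}, $E\|\fh-H\fh\|_1\lesssim m^{-1/(d+2)}$.

Replacing one observation changes $\fh$ by at most $2/n$ in $L^1$. The Efron--Stein inequality therefore gives $\sum_j{\rm Var}\int_{Q_j}\fh\le2/n$. It follows that
$$
E\|H\fh-EH\fh\|_1\le(2k^d/n)^{1/2}\lesssim m^{-1/(d+2)}.
$$
This proves the first assertion. The second follows from Theorem \ref{main}, since $m^{-1/(d+2)}=o(\rho(m)^{1/2})$ for every $d\ge2$.
\end{proof}

\subsection{Other norms}

\begin{corollary}
Fix $d\ge3$, $B\ge2$ and $1\le p<\infty$. Then $\sup_{f\in\cF_B}E\|\ft-f\|_p$ has order $n^{-1/(d\max\{p,2\})}$. This is the minimax order if and only if $p\ge2$.
\end{corollary}

\begin{proof}
The upper bound follows from $\|\ft-f\|_2^2\le2B\Delta(\ft,f)$ and boundedness. For $p\le2$, the lower bound follows from the case $p=1$.

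For $p\ge2$, use the family in \S\ref{assouad}. By Assouad's argument, for some member of the family a given estimator is wrong on a fixed fraction of the $T$ pairs with probability bounded below. Each wrong pair adds order $k^{-d}$ to the $p$th power of the loss, and $Tk^{-d}$ has order $n^{-1/d}$. So the bound holds for every estimator.

Let $p<2$, $r_1=n^{-1/(d+2)}$ and $r_2=n^{-1/(2d)}$. Let $f_n^1$ be the histogram of \cite{bd}, whose $L^1$ risk is $O(r_1)$. Choose $f_n^*$ to minimize $\|g-f_n^1\|_1/r_1+\|g-\ft\|_2/r_2$ over $g\in\cF_B$, to within $1$. Its $L^1$ and $L^2$ risks are $O(r_1)$ and $O(r_2)$. By H\"older's inequality its $L^p$ risk is $O(r_1^{2/p-1}r_2^{2-2/p})=o(r_2)$.
\end{proof}

\section{Pointwise bounds}

In this section we show that the error $\rho(N)$ of Lemma \ref{flat} is also an upper bound. A direct estimate loses a logarithm, because a level set can extend far along the faces of an orthant. We avoid this loss by using the invariance of the Poisson process under diagonal maps of determinant one.

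\begin{proposition}\label{pointwise}
Let $d\ge2$, $0<\eta\le1/2$, $\tau>0$, and $0\le a_i<x_i<b_i$ for all $i$. If $f\le\tau$ on $O_a$, then
$$
P\big(\fh(x)\ge(1+\eta)\tau\big)\lesssim\frac{\nu(\eta)}{n\min\{1,\tau\pi(x-a)\}}.
$$
If $f\ge\tau$ on $(0,b]$, then
$$
P\big(\fh(x)<(1-\eta)\tau\big)\lesssim\frac{\nu(\eta)}{n\tau\pi(b-x)}.
$$
\end{proposition}

\begin{proof}
First let $\Pi$ have intensity $1$ on $\RR^d$. For $Q=(0,y]$ put $V(Q)=L_{1+\eta}(\Pi|_Q)$. By Lemma \ref{level}(a), $V(Q)$ increases with $Q$. We claim that
\begin{equation}\label{V}
P(x\in V(Q))\lesssim\nu(\eta)/\pi(x).
\end{equation}
Let $V=V((0,T]^d)$. Comparison with the empty set gives $\frac\eta2|V|\le Z(V)-\frac\eta2|V|$. By Lemma \ref{pen}, $E|V|\lesssim\nu(\eta)\log^{d-1}T$ for large $T$.

Consider a point $z\in\prod_i(0,Tx_i/y_i]$ with $\pi(z)\le\pi(x)$. For large $T$, this box contains a point $z'\ge z$ with $\pi(z')=\pi(x)$. The diagonal map that sends $x$ to $z'$ preserves the law of $\Pi$ and sends $Q$ into $(0,T]^d$. Therefore
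$$
P(z\in V)\ge P(z'\in V)\ge P(x\in V(Q)).
$$
For large $T$, the set of such $z$ has volume at least $c\,\pi(x)\log^{d-1}T$. Integrating over $z$ proves (\ref{V}).

For $Q=(-y,0]$, put $W(Q)=Q\setminus L_{1-\eta}(\Pi|_Q,-y)$. This upper set also increases with $Q$, by Lemma \ref{level}(a). Comparison with the whole box gives $\frac\eta2|W|\le-Z(W)-\frac\eta2|W|$. The same argument therefore yields
\begin{equation}\label{W}
P(-x\in W(Q))\lesssim\nu(\eta)/\pi(x),\qquad x\in\RR_+^d.
\end{equation}

Now return to the sample. By Chebyshev's inequality, outside an event of probability $C/(n\eta^2)\lesssim\nu(\eta)/n$, it lies between Poisson processes with intensities $(1\pm\eta/4)nf$.

If $f\le\tau$ on $O_a$, the larger process is contained, on $O_a$, in a homogeneous process with intensity $\tau'=(1+\eta/4)n\tau$. Also $(1+\eta)n\tau\ge(1+\eta/2)\tau'$. Apply Lemma \ref{level}(a) with corner $a$, and then (\ref{V}) with $\eta/2$, after translation and scaling. Letting the box increase to $O_a$ gives the first bound.

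If $f\ge\tau$ on $(0,b]$, the smaller process contains a homogeneous process on $(0,b]$ with intensity $\tau'=(1-\eta/4)n\tau$. Also $(1-\eta)n\tau\le(1-\eta/2)\tau'$. The second bound follows from Lemma \ref{level}(a) and (\ref{W}), since $\tau\pi(b-x)\le1$.
\end{proof}

Integrating the second bound over $\eta$ and using (\ref{nu}), we obtain
\begin{equation}\label{mean}
E\big(f(b)-\fh(x)\big)_+\lesssim f(b)\,\rho\big(nf(b)\pi(b-x)\big).
\end{equation}

\begin{corollary}
Let $d\ge3$ and $f(x)>0$. If $|f(y)-f(x)|\le C\sum_i|y_i-x_i|^{\alpha_i}$ near $x$, with all $\alpha_i>0$, then
$$
\fh(x)-f(x)=O_p\big(n^{-1/(d+\sum_i1/\alpha_i)}\big).
$$
\end{corollary}

\begin{proof}
Let $\delta$ be the stated rate. Apply Proposition \ref{pointwise} with $x_i-a_i=b_i-x_i=\delta^{1/\alpha_i}$, with $\tau=f(a)$ and $\tau=f(b)$, and with $\eta$ a large multiple of $\delta$.
\end{proof}

A histogram with the best choice of cells has the same exponent with $2$ in place of $d$. For block estimators in regression, compare Han and Zhang \cite{hz}.

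\section{Densities that depend on fewer variables}

We now prove Theorem \ref{smooth}. Throughout this section $d\ge3$, $\eps=n^{-1/(d+s)}$, and constants may depend on $g$. A \emph{column} of width $r$ is a set $R\times(0,1]^{d-s}$, where $R\subset(0,1]^s$ is a cube of side $r$.

\subsection{Upper bound}

For $x\in(0,1)^d$ let $b=(x_1+\eps,\dots,x_s+\eps,1,\dots,1)$, with $f(b)=0$ if $b$ is outside the cube. Then $\int(f(x)-f(b))\,dx\le s\eps\max g$. By (\ref{mean}),
$$
E\big(f(b)-\fh(x)\big)_+\lesssim(n\eps^s)^{-1/d}\prod_{i>s}(1-x_i)^{-1/d}.
$$
The product is integrable, and $(n\eps^s)^{-1/d}=\eps$. Hence $E\|\fh-f\|_1=2E\int(f-\fh)_+\lesssim\eps$.

\subsection{Sets close to a cylinder}

The lower bound rests on the fact that a lower set cannot collect much noise while staying close to a cylinder.

\begin{lemma}\label{cyl}
For each $\kappa>0$ there is $K$ with the following property. Let $\lambda\le N$ on $(0,1]^d$, where $N\ge1$, and let $\Gamma=\Gamma'\times(0,1]^{d-s}$ be a lower set. Then
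$$
E\sup_L\big(|Z(L)-Z(\Gamma)|-K\phi(N)|L\sd\Gamma|\big)\le\kappa\phi(N),
$$
where $L$ ranges over the lower sets of $(0,1]^d$.
\end{lemma}

\begin{proof}
Divide the cube into columns $R_j$ of width $1/M$, where $j\in\{1,\dots,M\}^s$. Call $R_j$ inner if $R_{j+\one}$ exists and lies in $\Gamma$. Call it outer if $R_{j-\one}$ exists and is disjoint from $\Gamma$. Each diagonal has at most three columns of neither kind. Let $U$ be the union of all columns of neither kind and of the slabs $\{x_i\le1/M\}$ and $\{x_i>1-1/M\}$, $i>s$.

If $L$ misses a point of an inner column $R_j$ outside $U$, then it misses all of $R_{j+\one}\cap\{x_i>1-1/M,\ i>s\}$, a subset of $\Gamma$ of volume $M^{-d}$. The symmetric statement holds for outer columns. Therefore $|L\sd\Gamma|<M^{-d}$ implies $L\sd\Gamma\subset U$.

By Lemma \ref{disc}, applied to the columns and slabs that make up $U$, the supremum of $|Z(L)-Z(\Gamma)|$ over these $L$ has expectation at most
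$$
CM^{s-1}(N/M^s)^{1-1/d}+C(N/M)^{1-1/d}\lesssim M^{-1/d}\phi(N).
$$
Choose $M$ so that this is at most $\kappa\phi(N)/2$.

For the other sets $L$, the quantity in the lemma is at most $(2D-y)_+\le D^2/y$, where $D=D((0,1]^d)$ and $y=KM^{-d}\phi(N)$. By Lemma \ref{disc} and (\ref{moments}), $ED^2\lesssim\phi(N)^2$. It remains to take $K$ large.
\end{proof}

\subsection{Lower bound}

Let $\Pi$ have intensity $nf$, and let $J$ be a short interval around $g(\frac12,\dots,\frac12)$. Fix $t\in J$; all estimates below are uniform in $t$. Put $\Gamma=\{f\ge t\}$ and $V=L_{nt}(\Pi)$. Among the lower sets of the cube, $V$ maximizes
$$
F(L)=Z(L)-Z(\Gamma)-n\int_{L\sd\Gamma}|f-t|,
$$
because $F(L)$ differs from $\Pi(L)-nt|L|$ by a term that does not involve $L$. We estimate $EF(V)$ from both sides.

First, divide the cube into columns of width $\delta\asymp c_0\eps$, with $c_0$ to be chosen. Let $\Gamma^\circ$ be the union of the columns contained in $\Gamma$. Let ${\cal A}$ be the set of the remaining columns that are minimal in the product order of their indices.

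The partial derivatives of $g$ lie between two negative constants. So every column that is within $C\delta$ of $\{g=t\}$, and is not contained in $\Gamma$, is within $C'\delta$ of a member of $\cal A$ below it. The surface $\{g=t\}$ contains a smooth piece of fixed size. Hence $\cal A$ has at least $c\delta^{1-s}$ members.

In each member $R$ of $\cal A$ choose a lower set $G_R$ that maximizes $Z$. Then $G=\Gamma^\circ\cup\bigcup_RG_R$ is a lower set. On $G\sd\Gamma$ we have $|f-t|\lesssim\delta$, which also gives $|G\sd\Gamma|\lesssim\delta$. By Lemma \ref{disc}(b),
$$
EF(G)\ge c\delta^{1-s}(n\delta^s)^{1-1/d}-Cn\delta^2\ge\big(c\,c_0^{1-s/d}-Cc_0^2\big)\eps^{2-d-s}.
$$
For a small fixed $c_0$ this yields a constant $c_1>0$ with
\begin{equation}\label{gain}
EF(V)\ge3c_1\eps^{2-d-s}.
\end{equation}

For the opposite estimate, let $w$ be a power of $2$ with $A\eps\le w<2A\eps$, where $A\ge1$ is to be chosen. Call a dyadic column of width $r\ge w$ \emph{far} if $|f-t|\ge r$ on it. The maximal far columns, together with the remaining columns of width $w$, partition the cube. On a member of width $r$ we have $|f-t|\lesssim r$, since either it or its parent is not far. Therefore at most $Cr^{1-s}$ members have width $r$. Put $\tau=n\max g$.

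On a far column $f-t$ has constant sign, so $V\sd\Gamma$ is a lower or an upper set of that column. Apply Lemma \ref{pen} with $\eta=r/\max g\le 1/2$. The far columns contribute to $EF(V)$ at most
$$
C\sum_{r=2^iw,\ i\ge0}r^{1-s}\,r^{1-d}\log^{d-1}(2+r/\eps)\lesssim A^{2-d-s}\log^{d-1}(2+A)\,\eps^{2-d-s}.
$$
Fix $A$ so that this is at most $c_1\eps^{2-d-s}$.

To the remaining columns apply Lemma \ref{cyl}, after scaling, with $N=\tau w^s$. Their contribution is at most
$$
C\kappa w^{1-s}\phi(N)+K\rho(N)\tau\,E|V\sd\Gamma|.
$$
Now that $A$ is fixed, $w^{1-s}\phi(N)\lesssim\eps^{2-d-s}$ and $\rho(N)\tau\lesssim n\eps=\eps^{1-d-s}$. Choose $\kappa$ so that the first term is at most $c_1\eps^{2-d-s}$. Comparison with (\ref{gain}) gives $E|V\sd\Gamma|\gtrsim\eps$.

Finally,
$$
E\|g_\Pi/n-f\|_1\ge\int_JE\big|L_{nt}(\Pi)\sd\{f\ge t\}\big|\,dt\gtrsim\eps.
$$
Since $n^{-1/2}=o(\eps)$, the bound passes to $\fh$ by (\ref{couple}). This completes the proof of Theorem \ref{smooth}.

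\end{document}
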